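\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[vmargin=80pt,hmargin=60pt]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathcal E}
\newcommand{\hh}{\mathbf h}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\dmx}{d^mx}
\newcommand{\dmxi}{d^{m-1}x_i}

\begin{document}
\title[Higher-order field equations by polynomial division]{The Skinner-Rusk formalism for higher-order field theories by polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The purpose of this note is to give a short proof of a theorem of Campos, de Le\'on, Mart\'in de Diego and Vankerschaver: for a Lagrangian field theory of any order, the integral sections of a solution of the Skinner-Rusk dynamical equation are holonomic and satisfy the Euler-Lagrange equations. We contract the premultisymplectic form with a vector field that depends polynomially on a parameter. The dynamical equation then becomes a division of polynomials, with the momenta as quotients and the Euler-Lagrange expression as remainder, and the theorem follows by one substitution. We also give short proofs of the two accompanying results, on the existence of solutions and on multisymplecticity, and of a local converse.
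\end{abstract}
\maketitle

\section{Introduction}

A Lagrangian of order $k>1$ in $m>1$ independent variables does not determine its momenta uniquely. This has been a persistent difficulty in the geometric calculus of variations, where Cartan forms and Legendre maps have often been fixed by means of auxiliary choices (see, for instance, \cite{GM,SC}). Campos, de Le\'on, Mart\'in de Diego and Vankerschaver \cite{CLMV}, and independently Vitagliano \cite{V1}, avoided such choices by extending to this setting the mixed formalism of Skinner and Rusk \cite{SR}. The dynamics of \cite{CLMV} is an intrinsic equation for a connection on a space of velocities and momenta. The main result there, Proposition~3.6, says that the integral sections of any solution are holonomic and satisfy the Euler-Lagrange equations, whether or not the Lagrangian is regular.

Two routes to this result can be found in the literature. The first goes through the equations of de Donder type for the momenta, one for each multi-index. In \cite{CLMV} they are obtained by expanding the dynamical equation for a general connection and collecting terms with the help of three lemmas on multi-indexes; the momenta are then eliminated order by order. The same equations appear in \cite{CLM,V1,V2}. The quickest version of this route known to us is Vitagliano's \cite{V1} (see also \cite[\S5]{V3}), where the elimination is a single alternating sum of their derivatives, which telescopes after a change of indexes. The second route is variational: the momenta are Lagrange multipliers for the holonomy constraint \cite{Got,V2}. One then has to compare two action functionals and to invoke the first variation formula.

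In this note the equations for the individual momenta are neither derived nor solved, and nothing is integrated. We test the dynamical equation on the vector field $\sum_J\xi^J\partial/\partial u^\alpha_J$, where $\xi\in\RR^m$ is a parameter. Along an integral section this gives
\[ \sum_J\frac{\partial L}{\partial u^\alpha_J}\,\xi^J=\sum_i(\partial_i+\xi_i)P^i_\alpha \]
for certain polynomials $P^i_\alpha$ in $\xi$. When $\xi$ is replaced by $-\partial$, the right-hand side vanishes and the left-hand side is the Euler-Lagrange expression. The complete proof consists of the identity \eqref{eq.substitution}, the first half of Lemma~\ref{th.dynamics} and the few lines that follow Theorem~\ref{th.main}. The other two propositions of \cite[\S3]{CLMV} are not needed for it, but we prove them as well. In particular, the column selection algorithm and the determinant used there to compute a rank are replaced by the relation $\xi_r\xi_s=\xi_s\xi_r$.

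The statements below are those of \cite{CLMV}, except for the converse, which is in \cite{V1}. Replacing derivatives by polynomial variables is a classical device, due in this subject to Gel'fand and Dikii \cite{GD} (see also Olver and Shakiban \cite{OS}). Our substitution is the familiar description of the Euler-Lagrange expression as a formal adjoint applied to the constant $1$ (see \cite{Vin}). What we contribute is to apply these ideas directly to the premultisymplectic form. No result of the cited works is used in the proofs.

As for conventions, all objects are smooth and $k,m,n\geq1$. The indexes $i,j$ run from $1$ to $m$, and $\alpha,\beta$ from $1$ to $n$. Unless otherwise stated, multi-indexes satisfy $|I|\leq k-1$, $|J|\leq k$ and $|K|=k$. Repeated indexes and multi-indexes are summed.

\section{Jet bundles and polynomials}

Let $\pi:E\to M$ be a fiber bundle with $n$-dimensional fibers over an $m$-dimensional manifold with a volume form $\eta$. We use adapted coordinates $(x^i,u^\alpha)$ in which $\eta=\dmx$, and we write $\partial_i=\partial/\partial x^i$ on $M$ and $\dmxi=i_{\partial_i}\dmx$, so that $dx^j\wedge\dmxi=\delta^j_i\,\dmx$. A multi-index is an $m$-tuple of non-negative integers, $|J|$ is the sum of the entries of $J$, and $1_i$ is the $i$th unit multi-index.

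The jet bundle $J^k\pi$ has coordinates $(x^i,u^\alpha_J)$, defined by $u^\alpha_J\circ j^k\phi=\partial^J\phi^\alpha$ for local sections $\phi$ of $\pi$ (see \cite{Sau}). The total derivatives of a function $f$ on $J^k\pi$ are defined in the same way, by
\begin{equation}\label{eq.total}
\frac{d^{|J|}f}{dx^J}\circ j^{k+|J|}\phi=\partial^J(f\circ j^k\phi).
\end{equation}
The momenta live in $\Lambda^m_2(J^{k-1}\pi)$, the bundle of $m$-forms on $J^{k-1}\pi$ that vanish on any two vectors vertical over $M$. Writing such a form as $p\,\dmx+p^{I,i}_\alpha du^\alpha_I\wedge\dmxi$ defines coordinates $(x^i,u^\alpha_I,p,p^{I,i}_\alpha)$. The canonical $(m+1)$-form of this bundle and its natural pairing with $J^k\pi$ are
\begin{equation}\label{eq.canonical}
\Omega=-dp\wedge\dmx-dp^{I,i}_\alpha\wedge du^\alpha_I\wedge\dmxi,
\qquad
\Phi=p+p^{I,i}_\alpha u^\alpha_{I+1_i}.
\end{equation}

We shall work with polynomials in $\xi=(\xi_1,\dots,\xi_m)$ whose coefficients are functions. Derivatives and compositions act on the coefficients only. If the coefficients are defined on a chart of $M$, we may substitute $-\partial$ for $\xi$:
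\[ \EE\Big(\sum_J\xi^Jf_J\Big)=\sum_J(-\partial)^Jf_J. \]
For every such polynomial $F$ and every $i$,
\begin{equation}\label{eq.substitution}
\EE\big((\partial_i+\xi_i)F\big)=0,
\end{equation}
since for a monomial $F=\xi^Jf$ the left-hand side is $(-\partial)^J(\partial_i-\partial_i)f$.

\section{The Skinner-Rusk formalism}

Let $L:J^k\pi\to\RR$ be a Lagrangian. Following \cite{CLMV}, we consider
\[ W_0=J^k\pi\times_{J^{k-1}\pi}\Lambda^m_2(J^{k-1}\pi), \]
with projections $\pr_1,\pr_2$ onto its factors and $\pi_{W_0,E}$ onto $E$. Pullbacks to $W_0$ keep their names. We put $H_0=\Phi-L$ and $\Omega_{H_0}=\Omega+dH_0\wedge\eta$, that is,
\begin{equation}\label{eq.form}
\Omega_{H_0}=-dp^{I,i}_\alpha\wedge du^\alpha_I\wedge\dmxi+d\big(p^{I,i}_\alpha u^\alpha_{I+1_i}-L\big)\wedge\dmx.
\end{equation}

\subsection{The dynamical equation}

From now on, vertical means vertical over $M$. A \emph{horizontal projector} at $w\in W_0$ is a projector $\hh$ of $T_wW_0$ whose kernel is the vertical subspace. Thus $\hh=X_j\otimes dx^j$, for vectors $X_j$ with $X_j(x^i)=\delta^i_j$. The \emph{dynamical equation} is
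\begin{equation}\label{eq.dynamics}
i_\hh\Omega_{H_0}=(m-1)\Omega_{H_0},
\end{equation}
where $(i_\hh\omega)(v_0,\dots,v_m)=\sum_l\omega(v_0,\dots,\hh v_l,\dots,v_m)$. In a chart, we define
\[ Y_\alpha=\xi^J\frac{\partial}{\partial u^\alpha_J},\qquad
P^i_\alpha=\xi^Ip^{I,i}_\alpha,\qquad
\ell_\alpha=Y_\alpha(L)=\xi^J\frac{\partial L}{\partial u^\alpha_J}. \]

\begin{lemma}\label{th.dynamics}
A horizontal projector $\hh=X_j\otimes dx^j$ satisfies \eqref{eq.dynamics} if and only if
\begin{align}
X_i(u^\alpha_I)&=u^\alpha_{I+1_i},\label{eq.holonomy}\\
(X_i+\xi_i)P^i_\alpha&=\ell_\alpha\quad\text{identically in }\xi.\label{eq.division}
\end{align}
\end{lemma}

\begin{proof}
Let $Y$ be vertical and put $c=\Omega_{H_0}(Y,X_1,\dots,X_m)$. On these arguments, \eqref{eq.dynamics} reads $mc=(m-1)c$, that is, $c=0$. From \eqref{eq.form} and $\xi^{I+1_i}=\xi_i\xi^I$ we get
\begin{align*}
i_{\partial/\partial p^{I,i}_\alpha}\Omega_{H_0}&=-du^\alpha_I\wedge\dmxi+u^\alpha_{I+1_i}\dmx,\\
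i_{Y_\alpha}\Omega_{H_0}&=dP^i_\alpha\wedge\dmxi+(\xi_iP^i_\alpha-\ell_\alpha)\,\dmx.
\end{align*}
Since $(df\wedge\dmxi)(X_1,\dots,X_m)=X_i(f)$, the equation $c=0$ is \eqref{eq.holonomy} for the first choice of $Y$ and \eqref{eq.division} for the second.

For the converse, note that these two families of vectors, with $\xi$ ranging over $\RR^m$, span the vertical subspace together with $\partial/\partial p$, and that $i_{\partial/\partial p}\Omega_{H_0}=0$. Evaluate \eqref{eq.dynamics} on $r$ vertical and $m+1-r$ horizontal vectors. We have just seen that it holds for $r=1$. For $r=2$ it is an identity, and for $r=0$ or $r\geq3$ both sides are zero.
\end{proof}

\subsection{Existence of solutions}

This subsection and the next are not used in the proof of Theorem~\ref{th.main}. Let $S^l$ be the space of real homogeneous polynomials of degree $l$ in $\xi$, and let $[F]_l$ be the part of degree $l$ of a polynomial $F$.

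At a given point, the $X_j(P^i_\alpha)$ are arbitrary polynomials of degree at most $k-1$. By Lemma~\ref{th.dynamics}, the set $W_1$ of points at which \eqref{eq.dynamics} has a solution is therefore given by
\begin{equation}\label{eq.w1}
\xi_i[P^i_\alpha]_{k-1}=[\ell_\alpha]_k,
\qquad\text{or equivalently}\qquad
\frac{\partial H_0}{\partial u^\alpha_K}=0,
\end{equation}
because $Y_\alpha(H_0)=\xi_iP^i_\alpha-\ell_\alpha$. Let $W_2\subset W_1$ be defined by the further equation $H_0=0$, which determines $p$. Every monomial of degree $k$ is divisible by some $\xi_i$, so all these equations are independent affine conditions on the momenta. Hence $W_2$ is a submanifold that projects onto $J^k\pi$.

The search for solutions with values in $TW_2$ leads to the following linear system. Written out in coefficients, its left-hand sides are those of \cite[Proposition~3.3]{CLMV}.

\begin{proposition}\label{th.rank}
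Let $k,m\geq2$. For all $a\in S^{k-1}$ and $b_1,\dots,b_m\in S^k$, the system
\begin{equation}\label{eq.system}
\sum_iB^i_i=a,\qquad\sum_i\xi_iB^i_j=b_j\quad(j=1,\dots,m)
\end{equation}
has a solution with $B^i_j\in S^{k-1}$. In particular, it has maximal rank.
\end{proposition}

\begin{proof}
As noted above, the second group of equations can be solved. By linearity, we may then assume that all $b_j$ are zero and that $a$ is a monomial. Since $k\geq2$, we can write $a=\xi_rq$ for some $r$. Since $m\geq2$, there is an index $s\neq r$. Take $B^s_s=\xi_rq$ (no sum), $B^r_s=-\xi_sq$, and all the other unknowns equal to zero.
\end{proof}

It follows that, for $k,m\geq2$ and any $L$, equation \eqref{eq.dynamics} has a smooth solution along $W_2$ with values in $TW_2$. Indeed, in a chart impose \eqref{eq.holonomy} and $X_j(u^\alpha_K)=0$, which fixes $X_j(\ell_\alpha)$. For each $\alpha$, the part of degree $k-1$ of \eqref{eq.division} and the tangency of the $X_j$ to $W_1$ form the system \eqref{eq.system}, with
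\[ B^i_j=[X_j(P^i_\alpha)]_{k-1},\qquad a=[\ell_\alpha-\xi_iP^i_\alpha]_{k-1},\qquad b_j=[X_j(\ell_\alpha)]_k. \]
A fixed linear right inverse solves it smoothly. The lower parts of \eqref{eq.division} are met by choosing the lower parts of $X_1(P^1_\alpha)$, and $X_j(H_0)=0$ is met by choosing $X_j(p)$. All the conditions on $\hh$ are affine, so a partition of unity on $W_2$ glues the local solutions.

\subsection{The reduced space $W_2$}

The Lagrangian is \emph{regular} if its Hessian $(\partial^2L/\partial u^\alpha_K\partial u^\beta_{K'})$, where $|K|=|K'|=k$, is everywhere non-degenerate. A closed form $\omega$ is \emph{multisymplectic} if $i_v\omega=0$ implies $v=0$. Let $\Omega_2$ be the pullback of $\Omega_{H_0}$ to $W_2$. The next statement is \cite[Proposition~3.4]{CLMV}. We keep the plan of its proof, but shorten the computations by observing that $\Omega_2$ is also the pullback of $\Omega$, because $H_0$ vanishes on $W_2$.

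\begin{proposition}\label{th.regular}
Let $m\geq2$. The closed form $\Omega_2$ is multisymplectic exactly when $L$ is regular.
\end{proposition}

\begin{proof}
Suppose that $(a^\alpha_K)\neq0$ lies in the kernel of the Hessian at a point of $J^k\pi$, and choose $w\in W_2$ over that point. At $w$, the vector $v=a^\alpha_K\,\partial/\partial u^\alpha_K$ annihilates $H_0$ and every $\partial H_0/\partial u^\beta_{K'}$, so it is tangent to $W_2$. Since $i_v\Omega=0$, also $i_v\Omega_2=0$.

Suppose now that $L$ is regular. By the implicit function theorem, the equations of $W_2$ can be solved locally for $u^\alpha_K$ and $p$. Thus $(x^i,u^\alpha_I,p^{I,i}_\alpha)$ are coordinates on $W_2$. For vertical vectors $Y,Z$ tangent to $W_2$, formula \eqref{eq.canonical} gives
\[ i_Zi_Y\Omega_2=\big(Y(u^\alpha_I)Z(p^{I,i}_\alpha)-Y(p^{I,i}_\alpha)Z(u^\alpha_I)\big)\,\dmxi. \]
Let $i_v\Omega_2=0$. Each $\dmxi$ is of the form $i_Zi_Y\Omega_2$, so $i_v\dmxi=0$ for all $i$. As $m\geq2$, this forces $v$ to be vertical. Taking $Y=v$ and letting $Z$ run over the vertical coordinate vectors, we obtain $v=0$.
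\end{proof}

\subsection{The Euler-Lagrange equations}

Let $\hh$ be a family of horizontal projectors defined at the points of a subset $N\subset W_0$. An \emph{integral section} of $\hh$ is a local section $\sigma$ of $W_0\to M$ with values in $N$ such that $T\sigma(\partial_i)=X_i\circ\sigma$ for all $i$. We can now prove the main result. It is \cite[Proposition~3.6]{CLMV} when $N$ is the final constraint submanifold considered there, which is $W_2$ if $k,m\geq2$.

\begin{theorem}\label{th.main}
Let $L:J^k\pi\to\RR$ be any Lagrangian, and let $\hh$ satisfy the dynamical equation \eqref{eq.dynamics} at the points of a subset $N\subset W_0$. If $\sigma$ is an integral section of $\hh$ and $\phi=\pi_{W_0,E}\circ\sigma$, then $\pr_1\circ\sigma=j^k\phi$ and
\begin{equation}\label{eq.el}
(j^{2k}\phi)^*\Bigg(\sum_{|J|\leq k}(-1)^{|J|}\frac{d^{|J|}}{dx^J}\frac{\partial L}{\partial u^\alpha_J}\Bigg)=0.
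\end{equation}
\end{theorem}

\begin{proof}
For every function $f$ we have $X_i(f)\circ\sigma=\partial_i(f\circ\sigma)$. So \eqref{eq.holonomy} says that $u^\alpha_{I+1_i}\circ\sigma=\partial_i(u^\alpha_I\circ\sigma)$, whence $\pr_1\circ\sigma=j^k\phi$. Then \eqref{eq.division} says that
\begin{equation}\label{eq.section}
\ell_\alpha\circ j^k\phi=(\partial_i+\xi_i)(P^i_\alpha\circ\sigma).
\end{equation}
By \eqref{eq.substitution}, $\EE(\ell_\alpha\circ j^k\phi)=0$. In view of \eqref{eq.total}, this is \eqref{eq.el}.
\end{proof}

The argument can be reversed, because $\EE(F)$ is the remainder of $F$ on division by the operators $\partial_i+\xi_i$.

\begin{proposition}\label{th.converse}
Let $\phi$ be a solution of \eqref{eq.el} with values in an adapted chart. Then $\phi=\pi_{W_0,E}\circ\sigma$ for a section $\sigma$ with values in $W_2$ which is an integral section of a solution of \eqref{eq.dynamics} defined along its image.
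\end{proposition}

\begin{proof}
Work modulo the sums $(\partial_i+\xi_i)Q^i$ with $\deg Q^i\leq k-1$. Then $\xi^{I+1_i}f\equiv-\xi^I\partial_if$, so that $F\equiv\EE(F)$ whenever $\deg F\leq k$. Since $\EE(\ell_\alpha\circ j^k\phi)=0$, we can write $\ell_\alpha\circ j^k\phi=(\partial_i+\xi_i)Q^i_\alpha$. Define $\sigma$ by $\pr_1\circ\sigma=j^k\phi$, $P^i_\alpha\circ\sigma=Q^i_\alpha$ and $H_0\circ\sigma=0$. The vectors $X_i=T\sigma(\partial_i)$ satisfy \eqref{eq.holonomy} and \eqref{eq.division}. By Lemma~\ref{th.dynamics} they define a solution of \eqref{eq.dynamics}, and in particular $\sigma$ takes values in $W_2$.
\end{proof}

\begin{remark}
The momentum equations of \cite{CLMV,V1} are the coefficients of the monomials $\xi^J$ in \eqref{eq.section}. Extracting them creates the sums $\sum_{I+1_i=J}p^{I,i}_\alpha$ and the boundary cases $|J|=0$ and $|J|=k$. The elimination of the momenta then has to undo this grouping. The underlying cancellation is the same as in \eqref{eq.substitution}, but above the terms are never grouped, and both steps disappear.
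\end{remark}

\section{Examples}

In both examples, all functions are evaluated along a section.

\begin{example}[Mechanics of higher order]
If $m=1$, equation \eqref{eq.section} is a division by the single operator $\partial+\xi$. The quotient is unique and is computed by Horner's rule:
\[ P_\alpha=\sum_{l=0}^{k-1}\xi^l\sum_{r=l+1}^{k}(-\partial)^{r-l-1}\frac{\partial L}{\partial u^\alpha_r}. \]
Its coefficients are the Ostrogradsky momenta.
\end{example}

\begin{example}[An elastic plate]
Let $m=k=2$ and $n=1$, and consider, as in \cite{CLMV}, the Lagrangian $L=\frac12(u_{xx}^2+2u_{xy}^2+u_{yy}^2)-qu$ with load $q=q(x,y)$. Here $\ell=\xi_i\xi_j\,\partial_i\partial_j\phi-q$, and the division reads
\[ \ell=(\partial_i+\xi_i)P^i+(\Delta^2\phi-q),\qquad P^i=\xi_j\,\partial_i\partial_j\phi-\partial_i\Delta\phi. \]
The remainder gives the plate equation $\Delta^2\phi=q$. The quotients are no longer unique: for any function $g$ we may add $(\partial_2+\xi_2)g$ to $P^1$ and subtract $(\partial_1+\xi_1)g$ from $P^2$. This is the ambiguity of the momenta recalled in the introduction.
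\end{example}

\section{Conclusion}

Two contractions of $\Omega_{H_0}$ reduce the dynamical equation to the holonomy condition and a polynomial identity. The substitution $\xi=-\partial$ in this identity gives the Euler-Lagrange equations, for all orders and dimensions and with no regularity assumption. Its part of highest degree gives the constraint $W_1$, and the next part enters the linear system that governs the existence of solutions. The polynomials depend on the chart, but they serve only to verify local statements about $W_0$ and $\Omega_{H_0}$, so the formalism keeps its intrinsic character.

\end{document}
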